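\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\vac}{|0\rangle}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{a short proof of the linshaw-malikov quantization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the group of pseudo-differential symbols is quantized by a vertex bialgebra that projects onto the $W$-algebra of $gl_n$ for every $n$.
\end{abstract}

\maketitle

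\section{introduction and statement of results}

\subsection{ }
\label{intro-classical}
Let $G$ be the group of pseudo-differential symbols
\[
\partial^\lambda+U_1\partial^{\lambda-1}+U_2\partial^{\lambda-2}+\cdots,\qquad \lambda\in\BC,\; U_j\in\BC((z)),
\]
multiplied by the rule $\partial^\mu\circ f=\sum_{k\geq0}\binom{\mu}{k}f^{(k)}\partial^{\mu-k}$. Write $\BC[G]^c$ for the ring of differential polynomials in $U_1,U_2,\ldots$ over $\BC[\lambda]$, and put $U_0=1$. The group law is encoded in the morphism of differential algebras $m^\#:\BC[G]^c\to\BC[G]^c\otimes\BC[G]^c$ that sends $\lambda$ to $\lambda\otimes1+1\otimes\lambda$ and satisfies
\begin{equation}
\label{class-mult}
m^\#(U_j)=\sum_{a+b\leq j}\binom{\lambda\otimes1-a}{j-a-b}U_a\otimes U_b^{(j-a-b)}.
\end{equation}

Khesin and Zakharevich \cite{KhZ} proved that $G$ is a Poisson-Lie group. In the language of coisson (vertex Poisson) algebras \cite{BD,FBZ}, the part of their result that concerns us reads as follows, cf. \cite{LM}, sect.~1.1.

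\begin{thm}
\label{kz}
The Gelfand-Dickey bracket makes $\BC[G]^c$ a coisson algebra, and $m^\#$ is a coisson morphism. So is the restriction to first order differential operators,
\[
\BC[G]^c\longrightarrow\BC[I,I^{(1)},\ldots],\qquad \lambda\mapsto1,\; U_1\mapsto I,\; U_j\mapsto0\text{ for }j\geq2,
\]
where the target has the bracket $I_{(r)}I=\delta_{r,1}$, $r\geq0$.
\end{thm}

\subsection{ }
\label{intro-miura}
From now on vertex algebras, their morphisms and their tensor products are taken over $\BC[\hbar]$. If a vertex algebra $V$ is free over $\BC[\hbar]$ and $V/\hbar V$ is commutative, then the operations $\hbar^{-1}X_{(r)}X'\bmod\hbar$, $r\geq0$, make $V/\hbar V$ a coisson algebra, and $V$ is called its {\em quantization}. A {\em vertex bialgebra} is a vertex algebra with a coassociative comultiplication and a counit, both of which are vertex algebra morphisms.

For $n\geq0$ let $\cH_n=\BC[\hbar][I_k^{(a)}:1\leq k\leq n,\ a\geq0]$ be the Heisenberg vertex algebra with
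\[
I_k(z)I_l(w)\sim\frac{\hbar\,\delta_{kl}}{(z-w)^2}.
\]
It is graded by weight, $I_k^{(a)}$ having weight $a+1$. We have $\cH_0=\BC[\hbar]$ and $\cH_{m+n}=\cH_m\otimes\cH_n$. The quantum Miura transform
\begin{equation}
\label{miura}
(\partial_z+I_1(z))\cdots(\partial_z+I_n(z))=\sum_{j=0}^n{}^nU_j(z)\,\partial_z^{n-j}
\end{equation}
defines elements ${}^nU_j\in\cH_n$ of weight $j$. No normal ordering is needed, because each $I_k$ occurs only once. We put ${}^nU_j=0$ for $j>n$. Let $\cW_n\subset\cH_n$ be the vertex subalgebra generated by the ${}^nU_j$. Cutting the product (\ref{miura}) of length $m+n$ after the $m$-th factor gives an inclusion
\begin{equation}
\label{split}
\cW_{m+n}\longrightarrow\cW_m\otimes\cW_n.
\end{equation}

\subsection{ }
\label{intro-main}
Linshaw and Malikov \cite{LM} quantized $G$ by interpolating the algebras $\cW_n$ with respect to $n$. To state their theorem, call an expression
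\begin{equation}
\label{word}
U_{j_1(r_1)}\cdots U_{j_k(r_k)}\vac,\qquad k\geq0,\; j_i\geq1,\; r_i\in\BZ,
\end{equation}
an {\em ordered monomial} if all $r_i<0$ and the pairs $(j_i,r_i)$ weakly increase in the lexicographic order. Put $U_0=\vac$.

\begin{thm}
\label{main}
There is a vertex $\BC[\nu,\hbar]$-algebra $\cL=\cL(\nu,\hbar)$ that has the ordered monomials in $U_1,U_2,\ldots$ as a basis, and each of whose structure constants specializes at $\nu=n\gg0$ to the corresponding one of $\cW_n$. It has the following properties.

(i) There is exactly one vertex algebra morphism $\Delta:\cL\to\cL\otimes\cL$ with
\begin{equation}
\label{comult}
\Delta(U_j)=\sum_{a+b\leq j}\binom{\nu\otimes1-a}{j-a-b}U_a\otimes U_b^{(j-a-b)},\qquad j\geq1.
\end{equation}
It sends $\nu$ to $\nu\otimes1+1\otimes\nu$.

(ii) The map $\BC[\hbar]\to\cL/(\nu,U_j,\ j\geq1)$, $x\mapsto x\vac$, is an isomorphism.

(iii) With $\Delta$ and the morphism $\eta:\cL\to\BC[\hbar]$ provided by (ii), $\cL$ is a vertex bialgebra. It is a quantization of $\BC[G]^c$, and modulo $\hbar$ the maps $\Delta$ and $\eta$ become $m^\#$ and the evaluation at $1\in G$.

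(iv) For every $n\geq0$ the assignment $U_j\mapsto{}^nU_j$ defines a vertex algebra surjection $\cL/(\nu-n)\to\cW_n$, with kernel generated by the $U_j$, $j>n$. Under these surjections $\Delta$ descends to (\ref{split}).
\end{thm}

\begin{rem}
In \cite{LM} the ground ring in (ii) and (iii) is written as $\BC$. One obtains that form of the statement by specializing $\hbar$ to any complex number. Item (iv) is stated there for $n\geq3$ and without the kernel.
\end{rem}

\subsection{ }
\label{intro-method}
The proof in \cite{LM} starts from Lukyanov's theorem \cite{Luk} that the OPEs of the ${}^nU_j$ close. It then uses Wick's theorem and Cramer's rule to show that the structure constants are polynomial for {\em large} $n$. Small $n$ has to be recovered afterwards: (ii) by an analysis of nested power sums, and (iv) by a comparison with the universal algebra $\cW(\lambda,c)$ of \cite{L}.

We treat all $n\geq0$ at once, by defining $\cL$ as a subalgebra of $\prod_n\cH_n$. The vertex algebra axioms and the maps onto the $\cW_n$ then come for free, and the counit is the component $n=0$. The only real task is to show that the ordered monomials span. For this we multiply two copies of (\ref{miura}) and expand the result in a basis built from the Calogero operator $\partial_z\partial_w+\hbar(z-w)^{-2}$. A few commutation relations show that the coefficients have no pole at $z=w$, and the binomial theorem shows that the change of basis is polynomial in $n$.

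Lukyanov's theorem is proved along the way, and nothing about $W$-algebras is assumed. Beyond the basic identities of vertex algebras \cite{FBZ}, we quote only Theorem~\ref{kz}, and only to recognize the classical limit.

\subsection{ }
\label{intro-credit}
Several ingredients have appeared before. Quadratic OPEs and regular bilocal fields go back to \cite{Luk}. Proch\'azka \cite{Pro} found, on the basis of explicit computations, triangular relations of the shape (\ref{triangular}) with coefficients polynomial in $n$, and described the comultiplication; see also \cite{EP}. That products of Miura operators at different points produce Calogero operators was observed in \cite{Pro2}. Gaiotto and Rap\v{c}\'ak \cite{GR}, and then Gaiotto, Rap\v{c}\'ak and Zhou \cite{GRZ}, sect.~8, related such products to spherical rational Cherednik algebras. Lemma~\ref{regular} is an elementary two-point form of their observation. The reordering argument in sect.~\ref{basis} is standard, cf. \cite{DSK}.

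The paper \cite{GRZ} also contains another rigorous construction of the algebra and its comultiplication, in a more general matrix setting. It is obtained there as a rank-independent version of the rectangular $W$-algebras, whose generators are known from \cite{AM}. As far as we know, what is new here is the derivation of both closure and polynomiality, in every rank, from Lemma~\ref{regular}.

\section{proof of theorem~\ref{main}}

\subsection{ }
\label{definition}
Sequences $(X_n)_{n\geq0}$ with $X_n\in\cH_n$ of bounded weight form a vertex algebra under componentwise operations; the bound on weights ensures that $X_{(r)}X'=0$ for $r\gg0$. We {\em define} $\cL$ to be its vertex subalgebra generated by
\[
\nu=(n\vac)_{n\geq0}\quad\text{and}\quad U_j=({}^nU_j)_{n\geq0},\; j\geq1.
\]
The element $\nu$ is central and $\partial\nu=0$, so $\cL$ is a vertex $\BC[\nu,\hbar]$-algebra, spanned over $\BC[\nu,\hbar]$ by the expressions (\ref{word}). Taking the $n$-th component is a morphism $\pi_n:\cL\to\cH_n$ with image $\cW_n$, and the $\pi_n$ are jointly injective.

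\subsection{ }
\label{two-point}
Fix $n\geq0$ and regard $\cH_n$ as a commutative ring of polynomials. Put
\[
\cO=\cH_n[[z,w]]\;\subset\;\cK=\cH_n((z))[[w]].
\]
Note that $z-w$ is invertible in $\cK$. Let $\cD$ be the ring of differential operators in $\partial_z,\partial_w$ with coefficients in $\cK$. It contains the commuting operators
\[
P=\partial_z+\partial_w,\qquad T=\partial_z\partial_w+\frac{\hbar}{(z-w)^2}.
\]
We study the operator
\[
\Lambda=\sum_{i,j=0}^nF_{ij}\,\partial_z^{n-i}\partial_w^{n-j}\in\cD,\qquad\text{where } F_{ij}={}^nU_i(z)\,{}^nU_j(w)\vac .
\]
It is obtained by multiplying (\ref{miura}) by its copy in the variable $w$ and applying the coefficients to $\vac$.

Since $\partial_z+I_k(z)$ commutes with $\partial_w+I_l(w)$ for $k\neq l$, this product can be regrouped into the pairs $(\partial_z+I_k(z))(\partial_w+I_k(w))$, $k=1,\ldots,n$. The $k$-th pair involves only the $k$-th factor of $\cH_n=\cH_1^{\otimes n}$. With $J_k(z)=\sum_{a\geq0}I_k^{(a)}z^a/a!$, we have
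\[
I_k(z)\vac=J_k(z),\qquad I_k(z)I_k(w)\vac=J_k(z)J_k(w)+\frac{\hbar}{(z-w)^2}.
\]
Therefore
\[
\Lambda=M_1\cdots M_n,\qquad M_k=T+J_k(w)\partial_z+J_k(z)\partial_w+J_k(z)J_k(w).
\]

\begin{lem}
\label{regular}
$\Lambda$ is a left $\cO$-linear combination of the operators $P^aT^b$ and $(\partial_z-\partial_w)P^aT^b$, $a,b\geq0$.
\end{lem}

{\em Proof.} Put $z=t+x$, $w=t-x$, so that $P=\partial_t$ and $\partial_z-\partial_w=\partial_x$. Let
\[
\theta=x\partial_x,\qquad H=P^2-4T=\partial_x^2-\hbar x^{-2},
\]
and let $\cS=\cH_n[[t,x^2]]\subset\cO$ be the ring of series symmetric in $z,w$. For $f\in\cS$ we have
\begin{gather*}
Pf=fP+f_t,\qquad \theta f=f\theta+xf_x,\qquad Hf=fH+2x^{-1}f_x\,\theta+f_{xx},\\
P\theta=\theta P,\qquad \theta^2=x^2H+\theta+\hbar,\qquad H\theta=(\theta+2)H,
\end{gather*}
and all the coefficients that occur here lie in $\cS$. Hence the left $\cS$-span $\cA$ of the operators $P^aH^b$ and $\theta P^aH^b$ is stable under left multiplication by $\cS$, $P$, $\theta$ and $H$. It is then stable under left multiplication by
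\[
M_k=\frac{P^2-H}{4}+\frac{J_k(z)+J_k(w)}{2}\,P-\frac{J_k(z)-J_k(w)}{z-w}\,\theta+J_k(z)J_k(w),
\]
whose coefficients also lie in $\cS$. As $1\in\cA$, we get $\Lambda\in\cA$. It remains to note that $\BC[P,H]=\BC[P,T]$ and $x\in\cO$. $\qed$

\subsection{ }
\label{change}
We now compare the operators of Lemma~\ref{regular} with the $\partial_z^p\partial_w^q$. For $p,q\geq0$ there are unique polynomials $\alpha,\beta$ with
\[
u^pv^q=\alpha(u+v,uv)+(u-v)\beta(u+v,uv).
\]
Put
\[
Y_{pq}=\alpha(P,T)+(\partial_z-\partial_w)\beta(P,T).
\]
The $Y_{pq}$ have the same $\BC$-span as the operators of Lemma~\ref{regular}, and their coefficients lie in $\BC[\hbar][(z-w)^{-1}]$. Moreover:

(a) $Y_{p+1,q+1}=Y_{pq}T$;

(b) $Y_{pq}=\partial_z^p\partial_w^q+{}$terms of lower total order;

(c) $Y_{pq}$ has order at most $\max(p,q)$ in each of $\partial_z$, $\partial_w$.

\noindent Items (a) and (b) are immediate. For (c), note that the degree in $u$ of a polynomial $\gamma(u+v,uv)$ equals the total degree of $\gamma$. So $\deg\alpha\leq\max(p,q)$ and $\deg\beta<\max(p,q)$, while $P$, $T$ and $\partial_z-\partial_w$ have order one in each variable.

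By (b), the $Y_{pq}$ form a basis of $\cD$ as a left $\cK$-module. By (b) and (c), those with $p,q\leq n$ form a basis of the submodule of operators of order at most $n$ in each variable. This submodule contains $\Lambda$, so Lemma~\ref{regular} gives
\begin{equation}
\label{expansion}
\Lambda=\sum_{i,j=0}^nR_{ij}\,Y_{n-i,n-j}\qquad\text{with }R_{ij}\in\cO.
\end{equation}
Put $R_{ij}=0$ if $\max(i,j)>n$. Recall that $F_{ij}=0$ in that case as well.

\begin{lem}
\label{uniform}
There are elements $C^{ij}_{lm}\in\BC[\nu,\hbar][(z-w)^{-1}]$, independent of $n$, such that for all $n,l,m\geq0$
\begin{equation}
\label{triangular}
F_{lm}=R_{lm}+\sum_{i+j<l+m}C^{ij}_{lm}\big|_{\nu=n}\,R_{ij}.
\end{equation}
\end{lem}

{\em Proof.} Let $D\mapsto\tilde D$ be the ring homomorphism $\cD\to\cD[u,v]$ that replaces $\partial_z,\partial_w$ with $\partial_z+u,\partial_w+v$. If $D=\sum d_{pq}\partial_z^p\partial_w^q$, then applying $\tilde D$ to the function $1$ gives $\tilde D\cdot1=\sum d_{pq}u^pv^q$. We have
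\[
\tilde T=uv(1+N),\qquad N=u^{-1}\partial_z+v^{-1}\partial_w+(uv)^{-1}T.
\]
Given $i,j\geq0$, put $b=\max(i,j)$ and define the $C^{ij}_{lm}$ by
\begin{equation}
\label{generating}
\sum_{l,m\geq0}C^{ij}_{lm}\,u^{-l}v^{-m}=(uv)^{-b}\,\tilde Y_{b-i,b-j}\sum_{k\geq0}\binom{\nu-b}{k}N^k\cdot1.
\end{equation}
By (c), $(uv)^{-b}\tilde Y_{b-i,b-j}$ is a polynomial in $u^{-1},v^{-1}$. All terms of $N^k$ have degree at least $k$ in $u^{-1},v^{-1}$. So each $C^{ij}_{lm}$ is a finite sum and lies in the stated ring.

If $n\geq b$, then $Y_{n-i,n-j}=Y_{b-i,b-j}T^{n-b}$ by (a). By the binomial theorem, the value of (\ref{generating}) at $\nu=n$ is therefore $(uv)^{-n}\tilde Y_{n-i,n-j}\cdot1$. By (b), this is $u^{-i}v^{-j}$ plus terms $u^{-l}v^{-m}$ with $l+m>i+j$.

Now apply $D\mapsto(uv)^{-n}\tilde D\cdot1$ to (\ref{expansion}), where only pairs with $\max(i,j)\leq n$ occur, and compare the coefficients of $u^{-l}v^{-m}$. $\qed$

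\subsection{ }
\label{basis}
Let $Q_d\subset\cL$ be the $\BC[\nu,\hbar]$-span of the normally ordered products $U_{i(r)}U_j$ with $r<0$, $i,j\geq0$ and $i+j\leq d$. In particular $Q_{-1}=0$.

\begin{lem}
\label{ope}
If $r\geq0$, then $U_{l(r)}U_m\in Q_{l+m-1}$.
\end{lem}

{\em Proof.} Set $w=0$ in (\ref{triangular}) and collect these identities for all $n$. The result is
\[
\sum_{r\in\BZ}U_{l(r)}U_m\,z^{-r-1}=R_{lm}(z)+\sum_{i+j<l+m}C^{ij}_{lm}(z)R_{ij}(z),
\]
where $C^{ij}_{lm}(z)\in\BC[\nu,\hbar][z^{-1}]$ and each $R_{ij}(z)$ is a {\em power series} with coefficients in $\prod_n\cH_n$. We prove the lemma together with the claim $R_{lm}(z)\in Q_{l+m}[[z]]$, by induction on $l+m$. By the induction hypothesis, the last sum has coefficients in $Q_{l+m-1}$. Comparing negative powers of $z$ gives the lemma, and comparing the other powers gives the claim. $\qed$

\subsubsection{ }
{\em The ordered monomials span $\cL$.} Let $\cL_{\leq d}$ be the $\BC[\nu,\hbar]$-span of the expressions (\ref{word}) with $j_1+\cdots+j_k\leq d$. By the formula for the modes of a normally ordered product, every mode of an element of $Q_e$ maps $\cL_{\leq d}$ to $\cL_{\leq d+e}$. So by Lemma~\ref{ope} the commutator
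\[
[U_{i(r)},U_{j(s)}]=\sum_{k\geq0}\binom{r}{k}(U_{i(k)}U_j)_{(r+s-k)}
\]
maps $\cL_{\leq d}$ to $\cL_{\leq d+i+j-1}$. Hence, if $j_1+\cdots+j_k=d$, the factors of (\ref{word}) may be permuted at will modulo $\cL_{\leq d-1}$. If some $r_i\geq0$, move that factor to the right, where it kills $\vac$. Otherwise put the factors in order. Induction on $d$ finishes the argument.

\subsubsection{ }
\label{independence}
{\em The ordered monomials are independent.} The elements ${}^nU_j^{(a)}$, $1\leq j\leq n$, $a\geq0$, are algebraically independent in $\cH_n/\hbar\cH_n$. Indeed, a monic differential operator of positive order over $\BC[[z]]$ has a solution $\phi$ with $\phi(0)=1$, so it is right divisible by $\partial_z-\phi'/\phi$. By induction it is a product of monic first order operators. A polynomial relation among the ${}^nU_j^{(a)}$ would thus hold for the coefficients of every monic operator of order $n$, and these coefficients are arbitrary.

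Modulo $\hbar$, the mode ${}^nU_{j(-a-1)}$ is multiplication by ${}^nU_j^{(a)}/a!$. So the images under $\pi_n$ of the ordered monomials in $U_1,\ldots,U_n$ are linearly independent modulo $\hbar$. They are also independent over $\BC[\hbar]$, as one sees by dividing a relation by the highest possible power of $\hbar$.

Now let $X=\sum_Bc_B(\nu,\hbar)B$ be a finite combination of ordered monomials $B$. If $X=0$, then applying $\pi_n$ gives $c_B(n,\hbar)=0$ for all large $n$, so $c_B=0$. Thus the ordered monomials are a basis of $\cL$. The same reasoning modulo $\hbar$ shows that
\begin{equation}
\label{mod-h}
\pi_n(X)\in\hbar\cH_n\text{ for all large }n\quad\Longrightarrow\quad X\in\hbar\cL.
\end{equation}

Finally, $\pi_n$ kills every monomial that involves some $U_j$ with $j>n$, and it maps the other ordered monomials to a basis of $\cW_n$. As $\pi_n$ is a morphism, each structure constant of $\cL$ specializes at $\nu=n\gg0$ to that of $\cW_n$. This proves the first assertion of Theorem~\ref{main}. A polynomial is determined by its values at large integers, so $\cL$ is the algebra $\cL(\nu,\hbar)$ of \cite{LM}.

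\subsection{ }
\label{proof-i}
{\em Proof of Theorem~\ref{main} (i).} If $E$ is a free $\BC[\hbar]$-module, the maps $\pi_n\otimes1$ on $\cL\otimes E$ are jointly injective. Since $\cL$ and the $\cH_n$ are free, it follows that the maps $\pi_m\otimes\pi_n$ are jointly injective on $\cL\otimes\cL$, and likewise for three factors. So for $X\in\cL$ there is at most one $\Delta(X)\in\cL\otimes\cL$ with
\begin{equation}
\label{delta}
(\pi_m\otimes\pi_n)\Delta(X)=\pi_{m+n}(X)\qquad\text{for all }m,n\geq0.
\end{equation}
The $X$ for which $\Delta(X)$ exists form a vertex subalgebra, and on it $\Delta$ is a morphism. This subalgebra contains $\nu$, with $\Delta(\nu)=\nu\otimes1+1\otimes\nu$. It contains $U_j$, with $\Delta(U_j)$ given by (\ref{comult}): cut (\ref{miura}) after the $m$-th factor and use the Leibniz rule. So it is all of $\cL$.

For uniqueness, note that $U_{1(1)}U_1=\hbar\nu$ and that $\cL\otimes\cL$ has no $\hbar$-torsion. Hence the values of a morphism on the $U_j$ determine its value on $\nu$. $\qed$

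\subsection{ }
\label{proof-ii}
{\em Proof of Theorem~\ref{main} (ii).} For any $n\geq0$ the ideal $(\nu-n,\ U_j,\ j>n)$ lies in the kernel of $\pi_n$. The quotient by this ideal is spanned over $\BC[\hbar]$ by the ordered monomials in $U_1,\ldots,U_n$, which $\pi_n$ maps to a basis of $\cW_n$. Hence $\pi_n$ induces an isomorphism
\begin{equation}
\label{kernel}
\cL/(\nu-n,\ U_j,\ j>n)\xrightarrow{\ \sim\ }\cW_n.
\end{equation}
Item (ii) is the case $n=0$, and $\eta=\pi_0$. $\qed$

\subsection{ }
\label{proof-iii}
{\em Proof of Theorem~\ref{main} (iii).} By (\ref{delta}), the map $\pi_l\otimes\pi_m\otimes\pi_n$ sends both $(\Delta\otimes1)\Delta(X)$ and $(1\otimes\Delta)\Delta(X)$ to $\pi_{l+m+n}(X)$. So $\Delta$ is coassociative. The two counit axioms are the cases $m=0$ and $n=0$ of (\ref{delta}).

Each $\cH_n/\hbar\cH_n$ is commutative, so by (\ref{mod-h}) $\cL/\hbar\cL$ is commutative too. The basis of ordered monomials identifies it with $\BC[G]^c$ as a differential algebra, with $\nu=\lambda$. Then (\ref{comult}) becomes (\ref{class-mult}), and $\eta$ becomes the evaluation at $1$.

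It remains to compare two brackets on $\BC[G]^c$: the one induced from $\cL$ and the Gelfand-Dickey bracket. Consider the maps $\BC[G]^c\to\cH_n/\hbar\cH_n$, $n\geq1$, induced by $\pi_n$. They are coisson for the first bracket, because $\pi_n$ is a vertex algebra morphism. They are coisson for the second by Theorem~\ref{kz}, because each is an iterate of $m^\#$ followed by the restriction to first order operators in every tensor factor. By (\ref{mod-h}) these maps are jointly injective, so the brackets coincide. $\qed$

\subsection{ }
\label{proof-iv}
{\em Proof of Theorem~\ref{main} (iv).} The surjections and their kernels are given by (\ref{kernel}). That $\Delta$ descends to (\ref{split}) is exactly (\ref{delta}). $\qed$

\begin{thebibliography}{GRZ}

\bibitem[AM]{AM} T.~Arakawa, A.~Molev, {\em Explicit generators in rectangular affine $W$-algebras of type $A$}, Lett. Math. Phys. {\bf 107} (2017), 47--59.

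\bibitem[BD]{BD} A.~Beilinson, V.~Drinfeld, {\em Chiral algebras}, Amer. Math. Soc. Colloq. Publ. {\bf 51}, 2004.

\bibitem[DSK]{DSK} A.~De Sole, V.~Kac, {\em Freely generated vertex algebras and non-linear Lie conformal algebras}, Comm. Math. Phys. {\bf 254} (2005), 659--694.

\bibitem[EP]{EP} L.~Eberhardt, T.~Proch\'azka, {\em The matrix-extended $\cW_{1+\infty}$ algebra}, arXiv:1910.00041.

\bibitem[FBZ]{FBZ} E.~Frenkel, D.~Ben-Zvi, {\em Vertex algebras and algebraic curves}, 2nd ed., Math. Surveys Monogr. {\bf 88}, Amer. Math. Soc., 2004.

\bibitem[GR]{GR} D.~Gaiotto, M.~Rap\v{c}\'ak, {\em Miura operators, degenerate fields and the M2-M5 intersection}, arXiv:2012.04118.

\bibitem[GRZ]{GRZ} D.~Gaiotto, M.~Rap\v{c}\'ak, Y.~Zhou, {\em Deformed double current algebras, matrix extended $\cW_\infty$ algebras, coproducts, and intertwiners from the M2-M5 intersection}, arXiv:2309.16929.

\bibitem[KhZ]{KhZ} B.~Khesin, I.~Zakharevich, {\em Poisson-Lie group of pseudodifferential symbols}, Comm. Math. Phys. {\bf 171} (1995), 475--530.

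\bibitem[L]{L} A.~Linshaw, {\em Universal two-parameter $\cW_\infty$-algebra and vertex algebras of type $\cW(2,3,\ldots,N)$}, Compos. Math. {\bf 157} (2021), 12--82.

\bibitem[LM]{LM} A.~Linshaw, F.~Malikov, {\em One example of a chiral Lie group}, arXiv:1902.07414.

\bibitem[Luk]{Luk} S.~Lukyanov, {\em Quantization of the Gel'fand-Dikii brackets}, Funct. Anal. Appl. {\bf 22} (1988), 255--262.

\bibitem[Pro]{Pro} T.~Proch\'azka, {\em Exploring $\cW_\infty$ in the quadratic basis}, arXiv:1411.7697.

\bibitem[Pro2]{Pro2} T.~Proch\'azka, {\em Instanton $R$-matrix and $\cW$-symmetry}, arXiv:1903.10372.

\end{thebibliography}

\end{document}
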